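# Square root first: a short proof of the Bilyk–Matzke–Vlasiuk equivalences and the generalized Stolarsky principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilyk, Matzke and Vlasiuk proved that ten positivity, convexity and minimality properties of a continuous kernel are equivalent when the kernel has an invariant measure of full support. They also proved a Stolarsky invariance principle in this setting. We give a short proof of both theorems in full. The square root of the integral operator sends normalized indicators of shrinking balls to a Cauchy sequence. The limit is the convolution square root of the kernel, and Parseval's identity for it is the eigenfunction expansion. The ten equivalences then reduce to algebra. We do not assume Mercer's theorem, and we use no potential theory, weak\* density argument or reproducing kernel Hilbert space.

## 1. The theorems

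Let $\Omega$ be a compact metric space. A *kernel* is a continuous symmetric function $K:\Omega\times\Omega\to\mathbb R$. A *measure* is a finite signed Borel measure on $\Omega$. Write $\mathbb P$ for the probability measures and $\widetilde{\mathbb P}$ for all measures of total mass one. Put
$$
I_K(\alpha,\beta)=\iint K(x,y)\,d\alpha(x)\,d\beta(y),\qquad I_K(\alpha)=I_K(\alpha,\alpha).
$$
The kernel is *positive definite* if $I_K(\gamma)\ge0$ for every measure $\gamma$. It is *conditionally positive definite* if this holds whenever $\gamma(\Omega)=0$.

Throughout, $\mu\in\mathbb P$ has full support, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the real space $L^2(\mu)$. Set
$$
T_Kf(x)=\int K(x,y)f(y)\,d\mu(y).
$$
We call $\mu$ *$K$-invariant* if $\int K(x,y)\,d\mu(y)=I_K(\mu)$ for every $x\in\Omega$.

The two main results of [BMV] are the following.

**Theorem A** ([BMV, Theorem 4.1]). *Let $K$ be a kernel, and let $\mu$ be $K$-invariant with full support. The following are equivalent.*

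1. *$K+C$ is positive definite for some constant $C$.*
2. *$K$ is conditionally positive definite.*
3. *$\mu$ is a local minimizer: for each $\nu\in\mathbb P$ and all sufficiently small $t>0$, $\;I_K((1-t)\mu+t\nu)\ge I_K(\mu)$.*
4. *$\mu$ minimizes $I_K$ over $\mathbb P$.*
5. *$\mu$ minimizes $I_K$ over $\widetilde{\mathbb P}$.*
6. *$I_K$ is convex on $\mathbb P$ (equivalently, on $\widetilde{\mathbb P}$).*
7. *$I_K$ is convex at $\mu$: for each $\nu\in\mathbb P$ and all sufficiently small $t>0$, $\;I_K((1-t)\mu+t\nu)\le(1-t)I_K(\mu)+tI_K(\nu)$.*
8. *$2I_K(\alpha,\beta)\le I_K(\alpha)+I_K(\beta)$ for all $\alpha,\beta\in\mathbb P$ (equivalently, in $\widetilde{\mathbb P}$).*
9. *$2I_K(\mu,\nu)\le I_K(\mu)+I_K(\nu)$ for all $\nu\in\mathbb P$.*
10. *$K(x,y)=\sum_{j\ge1}\lambda_j\phi_j(x)\phi_j(y)$, where the series converges absolutely and uniformly, $\phi_1$ is constant, and $\lambda_j\ge0$ for $j\ge2$.*

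When we prove (10), the $\phi_j$ will form an orthonormal basis of $L^2(\mu)$ with $T_K\phi_j=\lambda_j\phi_j$. When we assume (10), they may be arbitrary real functions.

**Theorem B** (generalized Stolarsky principle, [BMV, Theorem 5.1]). *Let $K$ be a kernel, let $\mu$ be $K$-invariant with full support, and let $K+C$ be positive definite. There is a symmetric Borel function $k\in L^2(\mu\times\mu)$ such that*
$$
K(x,y)+C=\int k(x,z)k(z,y)\,d\mu(z)\qquad\text{for all }x,y\in\Omega. \tag{1.1}
$$
*For every such $k$ and every $\nu\in\widetilde{\mathbb P}$,*
$$
I_K(\nu)-I_K(\mu)=\int\left|\int k(z,x)\,d\nu(x)-\int k(z,x)\,d\mu(x)\right|^2d\mu(z). \tag{1.2}
$$
*The inner integrals converge absolutely for $\mu$-almost every $z$.*

The right side of (1.2) is the squared $L^2$ discrepancy of $\nu$. Taking $\nu=\frac1N\sum_{i=1}^N\delta_{z_i}$ gives the identity for finite point sets.

## 2. Earlier proofs and what is new

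Stolarsky's identity [St] concerns Euclidean distances on the sphere. Brauchart and Dick [BrD] gave a simple proof of it. Bilyk, Dai and Matzke [BDM] gave another and treated rotation-invariant positive definite kernels on the sphere. For general compact spaces, the only proofs of Theorems A and B that I know are those of [BMV]. Related later work [BG, DN] concerns singular kernels.

The proof of Theorem A in [BMV] is a diagram of sixteen arrows resting on more than a dozen preliminary statements. Together with Theorem B, it has four analytic stages.

- A first-variation theorem and a perturbation argument show that a minimizer gives a positive operator, after a constant is added to the kernel.
- Weak\* density passes from a positive operator to a positive definite kernel. Results of this type go back to Mercer and Young; see [NT].
- Mercer's theorem [Me] gives the eigenfunction expansion.
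- The trace formula and a further use of Mercer's theorem give the root $k$.

The third stage has two standard proofs. The classical proof [RN] shows that every remainder of the series defines a positive operator and hence has a nonnegative diagonal. It then proves uniform convergence in each variable separately, identifies the sum with the kernel, and applies Dini's theorem. The other proof [CDT, Gh] constructs the reproducing kernel Hilbert space, embeds it in $L^2(\mu)$, and shows that the rescaled eigenfunctions form an orthonormal basis of it. It ends with Parseval's identity and Dini's theorem. In both, the substantial step is convergence to the kernel at *every* point. Gheondea [Gh] notes that some textbook accounts miss this step.

**The contribution here is the proof; the theorems are those of [BMV].** There are two simplifications.

- **The root is constructed first.** The single limit (3.1) produces it directly in $L^2(\mu)$, from positivity on continuous densities alone. This replaces everything preceding Dini's theorem in either proof of Mercer's theorem. It also removes the weak\* density stage and the separate appeal to the trace formula.
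- **The energy is centered.** After a constant is subtracted from $K$, adding a multiple of $\mu$ to a measure does not change its energy. Any continuous density can therefore be made nonnegative at no cost. The first stage becomes the single line (4.2), and the diagram becomes one cycle.

Several ingredients have precedents. The quadratic identities in Section 4 are forms of those in [BDM, BMV]. Testing a kernel on shrinking neighborhoods goes back to [Me], and the Dini step is classical. Deducing convergence of vectors from convergence of their mutual inner products is Loève's criterion [Lo]. Convolution roots on groups go back to Godement [Go], and applying an operator square root to an approximate identity is a familiar device in that setting.

Besides basic integration theory and the theorems of Arzelà–Ascoli and Dini, we quote only the spectral theorem, which [BMV] also uses: *a compact self-adjoint operator on a Hilbert space has an orthonormal basis of eigenvectors.*

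## 3. The square root

Let $L$ be a kernel. By uniform continuity of $L$, the self-adjoint operator $T_L$ maps the unit ball of $L^2(\mu)$ to a bounded equicontinuous set of functions. So $T_L$ is compact and has a finite or countable orthonormal eigenbasis, $T_L\phi_j=\lambda_j\phi_j$. Any given unit eigenvector can be taken as $\phi_1$, by applying the spectral theorem to its orthogonal complement.

If $\lambda_j\ne0$, we use the continuous representative $\lambda_j^{-1}T_L\phi_j$ of $\phi_j$. Terms with $\lambda_j=0$ vanish in all the sums below.

**Lemma.** *Suppose $I_L(f\mu)\ge0$ for every continuous $f$. Then every $\lambda_j\ge0$, and:*

*(a) $L(x,y)=\sum_j\lambda_j\phi_j(x)\phi_j(y)$, absolutely and uniformly.*

*(b) There is a symmetric Borel function $k\in L^2(\mu\times\mu)$ with $L(x,y)=\int k(x,z)k(z,y)\,d\mu(z)$ for all $x,y$.*

*Proof.* If $\lambda_j\ne0$, then $\phi_j$ is continuous, so $\lambda_j=I_L(\phi_j\mu)\ge0$. Thus $S\phi_j=\sqrt{\lambda_j}\,\phi_j$ defines a bounded self-adjoint operator with $S^2=T_L$.

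Let $h_{x,n}$ be the indicator of the ball $B(x,1/n)$ divided by the ball's $\mu$-measure, which is positive by full support. As $m,n\to\infty$ independently,
$$
\langle Sh_{x,m},Sh_{y,n}\rangle=\langle T_Lh_{x,m},h_{y,n}\rangle\longrightarrow L(x,y), \tag{3.1}
$$
because the middle term is the mean of $L$ over $B(x,1/m)\times B(y,1/n)$. In particular,
$$
\|Sh_{x,m}-Sh_{x,n}\|^2\longrightarrow L(x,x)-2L(x,x)+L(x,x)=0.
$$
So $Sh_{x,n}$ converges to some $k_x\in L^2(\mu)$. For all $x$, $y$ and $j$,
$$
\langle k_x,k_y\rangle=L(x,y),\qquad
\langle k_x,\phi_j\rangle=\lim_n\sqrt{\lambda_j}\,\langle h_{x,n},\phi_j\rangle=\sqrt{\lambda_j}\,\phi_j(x). \tag{3.2}
$$

(a) By (3.2), the expansion at any point $(x,y)$ is Parseval's identity for $k_x$ and $k_y$. Hence the continuous functions
$$
r_N(x)=L(x,x)-\sum_{j\le N}\lambda_j\phi_j(x)^2=\sum_{j>N}\lambda_j\phi_j(x)^2
$$
decrease to zero. By Cauchy–Schwarz and Dini's theorem,
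$$
\sum_{j>N}\lambda_j|\phi_j(x)\phi_j(y)|\le\max_\Omega r_N\longrightarrow0.
$$

(b) We only need to choose representatives of the $k_x$ symmetrically and measurably. Pick $N_m$ with $\max r_{N_m}\le2^{-m}$, and put
$$
s_m(x,z)=\sum_{j\le N_m}\sqrt{\lambda_j}\,\phi_j(x)\phi_j(z).
$$
Define $k=\lim_m s_m$ where a finite limit exists, and $k=0$ elsewhere. Then $k$ is symmetric and Borel. For every $x$, (3.2) gives
$$
\int\sum_m|s_m(x,z)-k_x(z)|^2\,d\mu(z)=\sum_m r_{N_m}(x)<\infty,
$$
so $k(x,\cdot)=k_x$ almost everywhere. The required identity is now $\langle k_x,k_y\rangle=L(x,y)$. Finally, $\iint k^2\,d\mu\,d\mu=\int L(x,x)\,d\mu(x)<\infty$. ∎

## 4. Proof of Theorem A

Put $L=K-I_K(\mu)$ and $Q=I_L$. Conditions (1)–(9) do not change when a constant is added to the kernel, so we may check them for $L$. Invariance says that $Q(\mu,\gamma)=0$ for every measure $\gamma$. Therefore
$$
Q(a\mu+b\gamma)=b^2Q(\gamma)\qquad(a,b\in\mathbb R). \tag{4.1}
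$$
In particular $Q(\mu)=0$, and condition (4) says that $Q\ge0$ on $\mathbb P$.

**(4) ⇒ (10).** By scaling, $Q\ge0$ on all nonnegative measures. For continuous $f$, (4.1) gives
$$
Q(f\mu)=Q\big((f+\max|f|)\,\mu\big)\ge0. \tag{4.2}
$$
Since $T_L1=0$, we can apply part (a) of the Lemma with $\phi_1=1$ and $\lambda_1=0$. Changing $\lambda_1$ to $I_K(\mu)$ turns the expansion of $L$ into the required expansion of $K$. It is an eigenfunction expansion for $T_K$, because $T_K1=I_K(\mu)$ and $T_K=T_L$ on functions orthogonal to $1$.

**(10) ⇒ (1) ⇒ (2).** Each $\phi_j$ with $j\ge2$ and $\lambda_j>0$ is continuous, since
$$
\lambda_j(\phi_j(x)-\phi_j(y))^2\le K(x,x)-2K(x,y)+K(y,y).
$$
Take the constant $C=-\lambda_1\phi_1^2$. For every measure $\gamma$, termwise integration gives
$$
I_{K+C}(\gamma)=\sum_{j\ge2,\ \lambda_j>0}\lambda_j\Big(\int\phi_j\,d\gamma\Big)^2\ge0.
$$
This is (1). Condition (1) implies (2) because $I_{K+C}(\gamma)=I_K(\gamma)$ for any $C$ when $\gamma(\Omega)=0$.

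**(2) ⇒ each of (3)–(9).** Let $\alpha,\beta\in\widetilde{\mathbb P}$ and $0\le t\le1$. The measures $\alpha-\mu$ and $\alpha-\beta$ have mass zero. By (4.1) and bilinearity,
$$
\begin{aligned}
Q(\alpha)-Q(\mu)&=Q(\alpha-\mu)\ge0,\\
(1-t)Q(\alpha)+tQ(\beta)-Q((1-t)\alpha+t\beta)&=t(1-t)\,Q(\alpha-\beta)\ge0,\\
Q(\alpha)+Q(\beta)-2Q(\alpha,\beta)&=Q(\alpha-\beta)\ge0.
\end{aligned}
$$
The first line gives (3), (4) and (5). The second gives (7) and both versions of (6). The third gives (9) and both versions of (8).

**Each of (3)–(9) ⇒ (4).** Clearly (5) implies (4), either version of (6) implies (7), and either version of (8) implies (9). For $\nu\in\mathbb P$ and small $t\in(0,1)$, conditions (3), (7) and (9) read, respectively,
$$
t^2Q(\nu)\ge0,\qquad t^2Q(\nu)\le tQ(\nu),\qquad 0\le Q(\nu).
$$
Each says that $Q(\nu)\ge0$, which is (4). ∎

## 5. Proof of Theorem B

Part (b) of the Lemma, applied to $K+C$, gives the existence of $k$.

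Now let $k$ be any symmetric Borel function satisfying (1.1). Put $\gamma=\nu-\mu$ and $\rho=|\nu|+\mu$. Taking $y=x$ in (1.1) shows that $\|k(x,\cdot)\|^2\le M$ for all $x$, where $M=\max(K+C)$. By Tonelli and Cauchy–Schwarz,
$$
\int\Big(\int|k(z,x)|\,d\rho(x)\Big)^2d\mu(z)
=\iint\big\langle|k(x,\cdot)|,|k(y,\cdot)|\big\rangle\,d\rho(x)\,d\rho(y)\le M\rho(\Omega)^2 .
$$
This proves the asserted absolute convergence and justifies Fubini's theorem below.

By (4.1) and $\gamma(\Omega)=0$,
$$
I_K(\nu)-I_K(\mu)=Q(\nu)=Q(\gamma)=I_{K+C}(\gamma).
$$
By (1.1) and Fubini,
$$
I_{K+C}(\gamma)=\iiint k(z,x)k(z,y)\,d\mu(z)\,d\gamma(x)\,d\gamma(y)
=\int\Big(\int k(z,x)\,d\gamma(x)\Big)^2d\mu(z).
$$
This is (1.2). ∎

## 6. Two remarks on scope

**Other notions of local minimizer.** As in [BMV], condition (3) may be replaced by local minimality in total variation or in a Wasserstein metric $W_p$, $1\le p<\infty$. Each of these follows from (4). Each implies (3), because $(1-t)\mu+t\nu\to\mu$ in these metrics as $t\to0$.

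**Nonmetrizable spaces.** The standing assumption in [BMV] is that $\Omega$ is metric, but its Section 5 mentions compact topological spaces. Our proof covers these too. Take full support to mean that nonempty open sets have positive measure, and use the product $\sigma$-algebra on $\Omega\times\Omega$.

By compactness, $x\mapsto L(x,\cdot)$ is continuous in the supremum norm and has compact range. So $L$ is a uniform limit of finite sums $\sum_i\mathbf 1_{A_i}(x)L(x_i,y)$ with $A_i$ Borel. It follows that $L$ is product measurable, that every $T_Lf$ is continuous, and that $T_L$ is compact. Only countably many $\lambda_j$ are nonzero, and the sums in the Lemma run over these. In (3.1), replace the balls by open neighborhoods and the Cauchy sequence by a Cauchy net. Nothing else changes.
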